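\documentclass[11pt,leqno]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{fullpage}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\cO}{\mathcal O}
\newcommand{\ja}{\langle\alpha\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks[3]

\title{Global Subharmonic Stability and the Pump Threshold for Frequency Combs in the Lugiato-Lefever Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to an absolute constant, the pump strength $F$ needed to sustain nontrivial dynamics in the Lugiato-Lefever equation with anomalous dispersion and detuning $\alpha$. If $F^2<\sqrt{1+\alpha^2}/49$, then the constant state attracts periodic and localized perturbations of arbitrary size, with an exponential rate and an $L^2$ prefactor that depend on neither the period nor the data. If $F^2\geq C\sqrt{1+\alpha^2}$, then global stability fails. For large negative detuning this threshold lies far below the threshold $F^2\approx\alpha^2$ of modulational instability: in between, we construct time-periodic frequency combs which coexist with the unique, linearly stable, constant state. The stability proof rests on a Lyapunov functional built from the Zakharov-Shabat transfer matrix. The same functional controls arbitrarily large subharmonic and localized perturbations of any periodic standing wave.
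\end{abstract}

\section{Introduction}\label{S:intro}

This paper concerns the large-data dynamics of the Lugiato-Lefever equation (LLE) with anomalous dispersion,
\begin{equation}\label{e:LLE}
\psi_t=i\psi_{xx}-(1+i\alpha)\psi+i|\psi|^2\psi+F.
\end{equation}
Here $\psi(x,t)\in\mathbb C$ is the field in a Kerr cavity, $\alpha\in\R$ is the detuning, and $F>0$ is the pump strength. The equation goes back to \cite{LL87} and is now the standard model for microresonators, where its nonconstant periodic solutions represent frequency combs. A constant solution $\phi$ has intensity $\rho=|\phi|^2$ determined by
\begin{equation}\label{e:const}
\rho\left(1+(\alpha-\rho)^2\right)=F^2 .
\end{equation}
For $\alpha\le1$ it is unique, and it loses linear stability at $F^2=1+(1-\alpha)^2$, where periodic waves bifurcate supercritically \cite{LL87,MOT,DH}. For large positive $\alpha$, solitary waves and soliton-based combs exist when $F^2/\alpha$ is fixed above $8/\pi^2$ \cite{BS,Be,BdR}.

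Much is known near these waves. Spectrally stable $T$-periodic waves are nonlinearly stable to co-periodic perturbations \cite{SS}. Haragus, Johnson and Perkins \cite{HJP} asked for stability estimates against subharmonic, i.e.\ $NT$-periodic, perturbations that are \emph{uniform in $N$}. They obtained them at the linear level and showed that they match the estimates for localized perturbations. Nonlinear versions followed in \cite{HJPR1,HJPR2,Zu,Al}. All of these results require small data.

Much less is known for large data. On each fixed circle the damped and driven Schr\"odinger equation has a global attractor \cite{Gh}. Mandel and Reichel \cite{MR} proved that \emph{stationary} solutions of a given period are constant when the detuning is too large, and uniqueness results for two-mode pumps appear in \cite{GJKR}. These results use a priori bounds that deteriorate as the period $L$ grows. The reason is that the damping controls only the average of $|\psi|^2$, so that a mass of order $F^2L$ could conceivably gather in one narrow pulse. This leaves open a basic question about the model: how strong must the pump be before a cavity of some length can sustain anything other than the constant state?

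Our first result gives a lower bound. Throughout, $X$ denotes either $\R$ or a circle $\R/L\Z$, and we set
\[
\ja=\sqrt{1+\alpha^2},\qquad f=F\ja^{-1/2}.
\]

\begin{theorem}[Uniform Global Asymptotic Stability]\label{T:main}
Suppose $f<1/7$, and set $\kappa=(1-7f)/(1+3f)$. Then \eqref{e:LLE} has exactly one constant solution $\phi$. For every $X$ and every $\psi_0\in\phi+H^1(X)$, the solution with initial data $\psi_0$ is global and satisfies
\begin{equation}\label{e:main}
\|\psi(t)-\phi\|_{L^2(X)}\le\sqrt2\,e^{-\kappa t}\,\|\psi_0-\phi\|_{L^2(X)},\qquad t\ge0.
\end{equation}
Furthermore, for each $f_0<1/2$ there exists $\alpha_0$ such that the same conclusions hold, with $\kappa=\frac12-f_0$, whenever $\alpha\ge\alpha_0$ and $f\le f_0$.
\end{theorem}

\begin{remark}
No smallness is imposed on $\psi_0$, and the constants in \eqref{e:main} are the same on every circle and on the line. The decay is also exponential in $H^1$, uniformly for bounded sets of perturbations and $L\ge1$: see Lemma \ref{L:energy}. Solutions that are neither periodic nor localized are treated in Proposition \ref{P:bounded}.
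\end{remark}

For large positive $\alpha$, Theorem \ref{T:main} gives global stability up to $F\approx0.5\sqrt\alpha$, while solitons exist from $F\approx0.9\sqrt\alpha$ on. For large negative $\alpha$ the theorem appears much weaker, since the supercritical bifurcation at $F\approx|\alpha|$ suggests that nothing happens below that value. Our second result shows that this expectation is wrong.

\begin{theorem}[Combs Below the Instability Threshold]\label{T:comb}
There exist constants $c_0,c_1>0$ such that, whenever $\alpha<0$ and
\[
c_0^{-1}|\alpha|^{1/2}\le F\le c_0|\alpha|^{3/2},
\]
equation \eqref{e:LLE} has a smooth nonstationary solution $\psi$ which is periodic in $t$ and $T$-periodic in $x$, with $c_1\le T|\alpha|^{1/2}\le c_1^{-1}$, and which satisfies
\[
\inf_{t\in\R}\ \inf_{c\in\mathbb C}\ \frac1T\int_0^T|\psi(x,t)-c|^2dx\ge c_1|\alpha|.
\]
\end{theorem}

To interpret this result, fix $f>1/c_0$ and let $\alpha\to-\infty$. The constant state then has intensity $\rho=\cO(|\alpha|^{-1})$, and its linearized semigroup is bounded by $e^{-(1-\rho)t}$ for every period. Nevertheless, it coexists with a comb whose intensity is of order $|\alpha|$. The pump power $F^2$ needed for this comb is smaller than that needed for modulational instability by a factor of order $|\alpha|$.

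Call \eqref{e:LLE} \emph{globally stable} if, for every $L>0$, it has a stationary solution which is Lyapunov stable in $H^1(\R/L\Z)$ and attracts all solutions in that space. The two theorems locate the boundary of this regime for all detunings at once.

\begin{corollary}[Pump Threshold]\label{C:threshold}
There is an absolute constant $C_*$ such that, for every $\alpha\in\R$, equation \eqref{e:LLE} is globally stable if $F^2<\ja/49$ and is not globally stable if $F^2\ge C_*\ja$.
\end{corollary}

The method behind Theorem \ref{T:main} is not restricted to constant backgrounds. In the next result the pump may be any smooth $T$-periodic function.

\begin{theorem}[Large Perturbations of Periodic Waves]\label{T:waves}
There is an absolute constant $C$ with the following property. Let $\phi$ be a smooth $T$-periodic stationary solution of \eqref{e:LLE}, and choose $\mu\ge\ja^{1/2}$ so that
\[
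P:=\sum_{j=0}^3\mu^{-j}\|\partial_x^j\phi\|_{L^\infty}\le\frac\mu4 .
\]
Let $X=\R$, or $X=\R/NT\Z$ with $N\in\mathbb N$. Then for every $\psi_0\in\phi+H^1(X)$ the solution is global, and
\[
\|\psi(t)-\phi\|_{L^2(X)}\le2e^{(C\mu P-1)t}\|\psi_0-\phi\|_{L^2(X)},\qquad t\ge0 .
\]
\end{theorem}

Such a $\mu$ always exists. Hence arbitrarily large perturbations of any periodic wave obey a bound of the same form as the linearized flow, uniformly in $N$. When $C\mu P<1$ the wave is globally attracting, and Corollary \ref{C:pump} provides such waves for weak periodic pumps.

The difficulty in Theorems \ref{T:main} and \ref{T:waves} is a cubic term $\int\bar\phi|u|^2u$ in the mass balance for $u=\psi-\phi$, which no a priori bound controls uniformly in $L$. We show that this term is a time derivative, up to an error that is \emph{linear} in $\|u\|_{L^2}^2$ however large $u$ may be. The mechanism is that one entry of the Zakharov-Shabat transfer matrix of $u$ at spectral parameter zero solves a linear Schr\"odinger equation in its two endpoints, with potential given by the mass density. In the focusing case this matrix is unitary, so the entry is bounded by one.

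The Lax pair is due to Zakharov and Shabat \cite{ZS}, and at spectral parameter zero it describes the frame of Hasimoto \cite{Ha}. That its solutions satisfy a linear Schr\"odinger equation is known in integrable systems theory \cite{KSS}. Drawing a priori estimates from the Lax operator is the theme of \cite{KT,KVZ,HKV}; see \cite{KWXZ,Kl,At} for recent work on the undamped equation with nondecaying data. Our functional is not a conservation law, and its spectral parameter does not depend on the size of the solution. To our knowledge it is new.

\medskip

The paper is organized as follows. Section \ref{S:prelim} derives the equation for the transfer matrix and uses it to construct a corrector to the mass. Theorem \ref{T:main} is proved in Section \ref{S:const}, and Theorem \ref{T:waves} in Section \ref{S:waves}. Section \ref{S:sharp} contains the proofs of Theorem \ref{T:comb} and Corollary \ref{C:threshold}, with one computation deferred to the Appendix. Section \ref{S:open} discusses what remains open.

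\section{Preliminaries}\label{S:prelim}

We first record the equation for a perturbation and reduce matters to an $L^2$ bound. We then introduce the transfer matrix and the corrector.

\subsection{The Perturbation Equation}

Let $\phi$ be a smooth stationary solution on $X$ with bounded derivatives. Writing $\phi=\sqrt2\,p$ and $\psi=\sqrt2\,(p+q)$, we find
\begin{equation}\label{e:q}
q_t=i\left(q_{xx}+2|q|^2q\right)-(1+i\alpha)q+2i\left(2|p|^2q+p^2\bar q\right)+2i\left(2p|q|^2+\bar pq^2\right).
\end{equation}
Since $H^1(X)$ is an algebra, \eqref{e:q} is locally well posed there, and a solution continues, retaining any higher Sobolev regularity, as long as its $H^1$ norm stays bounded. It therefore suffices to prove a priori estimates for solutions with values in $\bigcap_sH^s(X)$. The mass $m(t)=\int_X|q|^2$ satisfies
\begin{equation}\label{e:mass}
m'=-2m+4\Re\int_X ip^2\bar q^2+4\Im\int_X\bar p\,|q|^2q .
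\end{equation}

\begin{lemma}\label{L:energy}
Set $n=m+m^3$. There is a constant $C$, depending only on $\alpha$, $\|p\|_{L^\infty}$ and a lower bound for the length of $X$, such that
\[
\|q_x(t)\|_{L^2}^2\le C\Big(e^{-t}\big(\|q_x(0)\|_{L^2}^2+n(0)\big)+n(t)+\int_0^te^{-(t-s)}n(s)\,ds\Big).
\]
In particular, an a priori bound on $m$ on bounded time intervals gives global existence.
\end{lemma}

\begin{proof}
Let $E(q)=\int_X\big(|q_x|^2+\alpha|q|^2-|p+q|^4+|p|^4+4|p|^2\Re(\bar pq)\big)$. Then \eqref{e:q} reads $q_t=-q-i\,\delta E/\delta\bar q$, so $E'=-dE(q)[q]$. Both $E-\|q_x\|_{L^2}^2$ and $E'+2\|q_x\|_{L^2}^2$ are $\cO(m+\int|q|^4)$. By the Gagliardo-Nirenberg inequality, $\int|q|^4\le\epsilon\|q_x\|_{L^2}^2+C_\epsilon n$ for every $\epsilon>0$. Hence $|E-\|q_x\|_{L^2}^2|\le\frac12\|q_x\|_{L^2}^2+Cn$ and $E'\le-E+Cn$, and Gr\"onwall's inequality applies.
\end{proof}

\subsection{A Linear Equation for the Transfer Matrix}

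For the rest of this section, $q$ is a smooth function on $\R\times[0,t_0]$, bounded together with its derivatives, which solves
\begin{equation}\label{e:model}
q_t=i\left(q_{xx}+2|q|^2q\right)-i\nu q+r,\qquad r=r_1+r_2,\qquad |r_1|\le C_1|q|,\quad|r_2|\le C_2|q|^2,
\end{equation}
for some $\nu\in\R$ and $C_1,C_2\ge0$. Functions on a circle are regarded as periodic functions on $\R$. At each time, define the transfer matrix $M(x,y)$ by
\[
\partial_xM=U(q(x))M,\qquad M(y,y)=I,\qquad U(q)=\begin{pmatrix}0&q\\-\bar q&0\end{pmatrix}.
\]
Since $U(q)$ is skew-Hermitian and trace free, $M\in SU(2)$, and we write
\[
M=\begin{pmatrix}a&b\\-\bar b&\bar a\end{pmatrix},\qquad|a|^2+|b|^2=1 .
\]
Using also $\partial_yM=-MU(q(y))$, we obtain
\begin{equation}\label{e:ab}
a_x=-q(x)\bar b,\qquad b_x=q(x)\bar a,\qquad a_y=b\,\bar q(y),\qquad b_y=-a\,q(y).
\end{equation}
To first order in $q$, the entry $b$ equals $\int_y^xq$. We therefore consider, for $x\ge y$,
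\[
D(x,y)=\int_y^xq(z)\,dz-b(x,y),\qquad\Theta(x,y)=\int_y^x|q(z)|\,dz .
\]

\begin{lemma}\label{L:D}
The functions $D$, $D_x$ and $D_y$ vanish on $x=y$, and $|D|\le\frac12\Theta^2$. Moreover,
\begin{equation}\label{e:D}
D_t=i(D_{xx}+D_{yy})-i\nu D+2i\int_y^x|q|^2q\,dz-2i\left(|q(x)|^2+|q(y)|^2\right)b+Z,
\end{equation}
where $|Z|\le C_1\Theta^2+2C_2\int_y^x|q|^2dz$.
\end{lemma}

\begin{proof}
As $M$ is unitary and $\|U(q)\|=|q|$, we have $\|M(x,y)-I\|\le\Theta(x,y)$. By \eqref{e:ab}, $D_x=q(x)(1-\bar a)$ and $D_y=q(y)(a-1)$. Thus $|D_x|\le\Theta\Theta_x$, and the first assertions follow.

Next, Duhamel's formula gives
\[
M_t(x,y)=\int_y^xM(x,z)U(q_t(z))M(z,y)\,dz .
\]
A direct computation shows that $U(q_t-r)=Y_x+YU(q)-U(q)Y$, where
\[
Y=i\begin{pmatrix}|q|^2-\nu/2&q_x\\ \bar q_x&-|q|^2+\nu/2\end{pmatrix}.
\]
The contribution of $q_t-r$ to the integrand is therefore $\partial_z\big(M(x,z)Y(z)M(z,y)\big)$, and its integral is $Y(x)M-MY(y)$. The upper right entry of this matrix is
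\[
i\left(|q(x)|^2+|q(y)|^2-\nu\right)b+iq_x(x)\bar a-ia\,q_x(y).
\]
By \eqref{e:ab}, $b_{xx}=q_x(x)\bar a-|q(x)|^2b$ and $b_{yy}=-a\,q_x(y)-|q(y)|^2b$. Consequently,
\[
b_t=i(b_{xx}+b_{yy})+i\left(2|q(x)|^2+2|q(y)|^2-\nu\right)b+\int_y^x\big[M(x,z)U(r(z))M(z,y)\big]_{12}\,dz .
\]
Since $(\partial_x^2+\partial_y^2)\int_y^xq=\int_y^xq_{zz}$, subtracting this from the integral of \eqref{e:model} gives \eqref{e:D} with
\[
Z=\int_y^x\big[U(r(z))-M(x,z)U(r(z))M(z,y)\big]_{12}\,dz .
\]
The integrand is bounded both by $2|r(z)|$ and by $(\Theta(x,z)+\Theta(z,y))|r(z)|=\Theta(x,y)|r(z)|$. As $Z$ is real-linear in $r$, we may use the former bound for $r_2$ and the latter for $r_1$.
\end{proof}

\subsection{Construction of the Corrector}

For $\mu>0$, define
\[
G(y)=\mu^2\int_y^\infty e^{-\mu(x-y)}D(x,y)\,dx,\qquad \cK h(y)=\mu\int_y^\infty e^{-\mu(x-y)}h(x)\,dx .
\]
Note that $\cK h-\mu^{-1}(\cK h)_y=h$ and $\int_X\cK h=\int_Xh$. If $q$ is periodic, then so is $G$.

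\begin{proposition}[Local Balance Law]\label{P:G}
The corrector satisfies
\begin{equation}\label{e:G}
G_t=i\left(G_{yy}-2\mu G_y+(2\mu^2-\nu)G\right)+2i\,\cK(|q|^2q)+R,
\end{equation}
where, with $J(y)=\mu^2\int_0^\infty se^{-\mu s}\int_y^{y+s}|q|^2\,dz\,ds$,
\begin{equation}\label{e:Gpt}
|G|\le\tfrac12J,\qquad|R|\le2\mu\left(|q|^2+\cK|q|^2\right)+C_1J+2C_2\,\cK|q|^2 .
\end{equation}
In particular, if $q\in L^2(X)$, then
\begin{equation}\label{e:GL1}
\|G\|_{L^1(X)}\le\frac m\mu,\qquad\|R\|_{L^1(X)}\le\Big(4\mu+\frac{2C_1}\mu+2C_2\Big)m .
\end{equation}
\end{proposition}

\begin{proof}
Integrate \eqref{e:D} over $x>y$ against $\mu^2e^{-\mu(x-y)}$. Since $D$ and its gradient vanish on the diagonal, $D_{xx}$ contributes $\mu^2G$ and $D_{yy}$ contributes $(\partial_y-\mu)^2G$, with no boundary terms. By Fubini's theorem, $\int_y^xh$ contributes $\cK h$ for any bounded $h$. This proves \eqref{e:G}, where $R$ comes from the last two terms of \eqref{e:D}. The bounds \eqref{e:Gpt} follow from $|b|\le1$, Lemma \ref{L:D}, and $\Theta^2\le(x-y)\int_y^x|q|^2$. Finally, $\int_X\int_y^{y+s}|q|^2\,dz\,dy=sm$ on the line and on every circle. Hence $\int_XJ=2m/\mu$, which gives \eqref{e:GL1}.
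\end{proof}

Below we integrate \eqref{e:G} against functions in $W^{2,\infty}(X)$ and move the spatial derivatives onto them. On the line this is justified by inserting a cut-off and using \eqref{e:GL1} with dominated convergence.

\section{Global Asymptotic Stability of the Constant State}\label{S:const}

We now add to the mass a multiple of $\int G$ chosen to cancel the cubic term in \eqref{e:mass}.

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $\phi$ be any constant solution, so that $\rho=2|p|^2$. Then \eqref{e:q} has the form \eqref{e:model} with
\[
\nu=\alpha-2\rho,\qquad r_1=-q+2ip^2\bar q,\qquad r_2=2i\left(2p|q|^2+\bar pq^2\right),
\]
and we may take $C_1=1+\rho$ and $C_2=6|p|$. Set
\[
V=m+2\Re\Big(\bar p\int_XG\Big).
\]
By \eqref{e:GL1}, $|V-m|\le\vartheta m$ with $\vartheta=2|p|/\mu$. The term $2i\cK(|q|^2q)$ in \eqref{e:G} contributes $-4\Im\int\bar p|q|^2q$ to $V'$, which cancels the last term of \eqref{e:mass}. Estimating the remaining terms by \eqref{e:GL1}, we obtain
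\begin{equation}\label{e:Gamma}
V'\le-2(1-\Gamma)m,\qquad\Gamma=7\rho+|p|\Big(4\mu+\frac{|2\mu^2-\nu|+2+2\rho}{\mu}\Big).
\end{equation}
Hence, whenever $\Gamma<1$ and $\vartheta<1$,
\begin{equation}\label{e:decay}
m(t)\le\frac{1+\vartheta}{1-\vartheta}\,\exp\Big(-2\,\frac{1-\Gamma}{1+\vartheta}\,t\Big)\,m(0).
\end{equation}

It remains to choose $\phi$ and $\mu$. Suppose $f<1/7$, and let $\rho_1=1.05f^2/\ja<0.0215$. At $\rho=\rho_1$, the left side of \eqref{e:const} is at least $\rho_1(\ja-\rho_1)^2>f^2\ja=F^2$. Thus there is a constant solution with $\rho\le\rho_1$, and so with $|p|\le0.725f\ja^{-1/2}$. Take $\mu=\frac23\ja^{1/2}$. Since $|\alpha|+2+4\rho\le(\sqrt5+0.086)\ja\le2.33\ja$, we find
\[
\Gamma\le7\rho+|p|\Big(6\mu+\frac{2.33\ja}{\mu}\Big)\le1.05f+7.5\cdot0.725f\le7f,\qquad\vartheta\le2.2f<\frac13 .
\]
Now \eqref{e:decay} gives \eqref{e:main}, and Lemma \ref{L:energy} gives global existence. Applying \eqref{e:main} on a circle to another constant solution proves uniqueness.

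Finally, let $f\le f_0<1/2$ and $\alpha\to+\infty$. The same argument yields a constant solution with $\rho\le(1+o(1))f_0^2/\alpha$. Choosing $\mu^2=\nu/2$, we obtain $\Gamma=4\mu|p|+o(1)\le2f_0+o(1)$ and $\vartheta=o(1)$. The last assertion of the theorem follows from \eqref{e:decay}.
\end{proof}

Because \eqref{e:G} is local, the argument extends to solutions with no periodicity or decay, provided they remain bounded.

\begin{proposition}\label{P:bounded}
Under either hypothesis of Theorem \ref{T:main}, let $\psi$ be a smooth solution on $\R\times[0,\infty)$ whose derivatives are bounded on finite time intervals, and suppose $K=\sup(|\psi|+|\psi_x|)<\infty$. Then $\|\psi(t)-\phi\|_{L^\infty}\le Ce^{-ct}$, where $C,c>0$ depend only on $\alpha$, $F$ and $K$. In particular, $\phi$ is the only solution on $\R\times\R$ that is bounded together with its derivatives.
\end{proposition}

\begin{proof}
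Let $\chi(y)=\operatorname{sech}((y-y_0)/\ell)$ with $\ell$ large, and set $m_\chi=\int\chi|q|^2$ and $V_\chi=m_\chi+2\Re(\bar p\int\chi G)$. We have $|\chi'|\le\chi/\ell$, $|\chi''|\le\chi/\ell^2$, and $\chi(y)\le e^{|y-z|/\ell}\chi(z)$. By \eqref{e:Gpt}, the bounds \eqref{e:GL1} therefore hold with weight $\chi$, up to a factor $1+\cO(1/\ell)$.

Compared with \eqref{e:Gamma}, three new terms appear in $V_\chi'$. Those involving $\chi'G$ and $\chi''G$ are $\cO(m_\chi/\ell)$. The cubic terms cancel up to a multiple of $\int\chi'\cK(|q|^2q)$, which is also $\cO(m_\chi/\ell)$ because $q$ is bounded. The mass flux is at most $2\int|\chi'||q||q_x|\le C(m_\chi/\ell)^{1/2}$. Since $\Gamma<1$, Young's inequality gives
\[
V_\chi'\le-cV_\chi+C/\ell\qquad\text{for all }\ell\ge\ell_0 .
\]
Hence $m_\chi(t)\le C(\ell e^{-ct}+\ell^{-1})$. Taking $\ell=\ell_0e^{ct/2}$ shows that $\int_{|y-y_0|<1}|q|^2\le Ce^{-ct/2}$ uniformly in $y_0$. The bound on $q_x$ turns this into exponential decay in $L^\infty$. For the last assertion, let the initial time tend to $-\infty$.
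\end{proof}

\section{Large Subharmonic and Localized Perturbations of Periodic Waves}\label{S:waves}

For a nonconstant background the cubic term carries the weight $\bar p(x)$. We recover this weight exactly by inverting the adjoint of $\cK$.

\begin{proof}[Proof of Theorem \ref{T:waves}]
Equation \eqref{e:q} has the form \eqref{e:model} with $\nu=\alpha$, $C_1=1+3P^2$ and $C_2=6P$. Set
\[
g=\bar p+\mu^{-1}\bar p',\qquad V=m+2\Re\int_XgG .
\]
Then $\|g^{(j)}\|_{L^\infty}\le\mu^jP$ for $j\le2$, so that $|V-m|\le2Pm/\mu\le m/2$. An integration by parts shows that $\int g\,\cK h=\int\bar ph$. The cubic terms in \eqref{e:mass} and \eqref{e:G} therefore cancel again, leaving
\[
V'=-2m+4\Re\int_Xip^2\bar q^2+2\Re\int_X\Big(i\big(g''+2\mu g'+(2\mu^2-\alpha)g\big)G+gR\Big).
\]
Using \eqref{e:GL1}, together with $|\alpha|\le\mu^2$, $\mu\ge1$ and $P\le\mu/4$, we obtain $V'\le-2m+C'\mu Pm$ for an absolute constant $C'$. Since $|V-m|\le2\mu Pm$ and $m\le2V$, this gives $V'\le2(C\mu P-1)V$. The theorem now follows from Gr\"onwall's inequality and Lemma \ref{L:energy}.
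\end{proof}

\begin{corollary}[Global Subharmonic Stability]\label{C:pump}
There is an absolute constant $c>0$ with the following property. Let $F(x)=\sum_{k\in(2\pi/T)\Z}F_ke^{ikx}$ be smooth, and suppose that for some $\mu\ge\ja^{1/2}$,
\[
B:=\sum_k\frac{(1+|k|/\mu)^3\,|F_k|}{|1+i(\alpha+k^2)|}\le\frac c\mu .
\]
Then there is a $T$-periodic standing wave $\phi$ such that $\|\psi(t)-\phi\|_{L^2(X)}\le2e^{-t/2}\|\psi_0-\phi\|_{L^2(X)}$ for all $t\ge0$ and all $\psi_0\in\phi+H^1(X)$, where $X=\R$ or $X=\R/NT\Z$ with $N\in\mathbb N$.
\end{corollary}

\begin{proof}
The stationary equation reads $\phi_k=(F_k+i(|\phi|^2\phi)_k)/(1+i(\alpha+k^2))$. For small $c$, the right side is a contraction on the ball of radius $2B$ in the Banach algebra with norm $\sum(1+|k|/\mu)^3|\phi_k|$. The fixed point is smooth and has $P\le2B\le2c/\mu$, so Theorem \ref{T:waves} applies.
\end{proof}

\section{Sharpness of the Pump Condition}\label{S:sharp}

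We now prove Theorem \ref{T:comb}. The combs bifurcate from a three-dimensional torus of time-periodic solutions of the cubic Schr\"odinger equation, concentrated on the wave numbers $\pm1,\pm2,\pm4$. Two quintic resonances give these solutions a nonzero space-time mean, through which the pump can compensate for the damping. We use a Lyapunov-Schmidt reduction in space and time, in the spirit of \cite{CW}, and avoid small divisors by an arithmetic choice of frequency.

\subsection{Scaling and Reduction}

Let $Q\equiv2\pmod3$ be a large integer, and let $\zeta$ be a parameter with $|\zeta-17|\le1/4$. Put
\[
\delta=1/Q,\qquad\omega=1+\delta,\qquad\lambda=36-11\zeta,\qquad\nu=10+\delta\lambda .
\]
For $\alpha<0$, set $k_*=(|\alpha|/\nu)^{1/2}$ and $\psi(x,t)=\sqrt{2\delta}\,k_*\,w(k_*x,\omega k_*^2t)$. In the new variables $(x,\tau)$, equation \eqref{e:LLE} becomes
\begin{equation}\label{e:E}
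\cE(w):=\cE_0(w)+i\eta(\nu\sigma w-\gamma)=0,\qquad\cE_0(w)=i\omega w_\tau+w_{xx}+\nu w+2\delta|w|^2w,
\end{equation}
where
\[
\eta=F|\alpha|^{-3/2},\qquad\sigma=|\alpha|^{1/2}/F,\qquad\gamma=\nu^{3/2}(2\delta)^{-1/2}.
\]
The hypothesis of Theorem \ref{T:comb} says exactly that $\eta,\sigma\le c_0$.

We work in the Banach algebra $\cW$ of functions $w=\sum_{k,j\in\Z}\hat w(k,j)e^{i(kx-j\tau)}$ that are even in $x$ and satisfy $\sum e^{|k|+|j|}|\hat w(k,j)|<\infty$. We write $[w]=\hat w(0,0)$, $\langle u,w\rangle=\Re[u\bar w]$ and $\|w\|^2=\langle w,w\rangle$. The linear part of $\cE_0$ has symbol $d+\delta\lambda$, where
\[
d(k,j)=\omega j-k^2+10 .
\]
Let $\cR=\{(k,j):|d(k,j)|\le1/5\}$, and let $\Pi$ be the Fourier projection onto $\cR$. For each $k$ there is at most one $j$ with $(k,j)\in\cR$, so we denote the coefficients of $u\in\Pi\cW$ simply by $u_k$.

\begin{lemma}\label{L:res}
The following properties hold.
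\begin{enumerate}
\item For $u\in\Pi\cW$, the coefficients of $\Pi(|u|^2u)$ are $(2\|u\|^2-|u_k|^2)u_k$.
\item For all $(k,j)\in\Z^2$, we have $|d(k,j)/\delta+\zeta|\ge3/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $(k_1,j_1)-(k_2,j_2)+(k_3,j_3)=(k,j)$, with all four points in $\cR$. Then the integer $k_1^2-k_2^2+k_3^2-k^2=-2(k_1-k_2)(k_3-k_2)$ has modulus at most $4/5$. Hence $k_2\in\{k_1,k_3\}$, which proves the first property. For the second, note that $d/\delta+17=(Q+1)j-Q(k^2-10)+17$ is an integer congruent to $k^2+1$ modulo $3$, and is therefore nonzero.
\end{proof}

For $l\in\{1,2,4\}$, let $j_l=l^2-10$, so that $(j_1,j_2,j_4)=(-9,-6,6)$, and put $e_l=2\cos(lx)e^{-ij_l\tau}$. For large $Q$, the set $S$ of the six points $(\pm l,j_l)$ lies in $\cR$, and $d/\delta=j_l$ on it. Given $\theta=(\theta_1,\theta_2,\theta_4)$, define
\[
w^0=\sum_lA_l^0e^{i\theta_l}e_l,\qquad A_l^0=\sqrt{(\zeta+j_l)/2}.
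\]
Then $\|w^0\|^2=3\zeta-9$, so that $\lambda+4\|w^0\|^2=\zeta$. In what follows, $\cO(\delta^n)$ denotes a bound, in $\cW$ or in $\mathbb C$, that holds uniformly in $(\theta,\zeta)$ together with two derivatives in these parameters.

\begin{lemma}[Reduction]\label{L:LS}
For each large $Q$ there is a smooth map $(\theta,\zeta,\eta,\sigma)\mapsto w\in\cW$, defined for $|\eta|\le\eta_0(Q)$ and $|\sigma|\le1$, such that the component of $w$ on $S$ is $\sum_lA_le^{i\theta_l}e_l$ with $A_l>0$, and
\begin{equation}\label{e:resid}
\cE(w)=\sum_ls_l\,ie^{i\theta_l}e_l,\qquad s_l\in\R .
\end{equation}
Moreover, $W:=w|_{\eta=0}$ is independent of $\sigma$, and satisfies $W=w^0+\cO(\delta)$ and $\cE_0(W)=0$.
\end{lemma}

\begin{proof}
Let $\Pi'$ be the projection onto $\cR\setminus S$, and write $w=\sum_lA_le^{i\theta_l}e_l+v+z$ with $v\in\Pi'\cW$ and $z\in(I-\Pi)\cW$. With $\epsilon=\nu\eta\sigma$, condition \eqref{e:resid} is equivalent to the system
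\begin{align}
z+(d+\delta\lambda+i\epsilon)^{-1}(I-\Pi)\big(2\delta|w|^2w-i\eta\gamma\big)&=0,\label{e:z}\\
v+(d/\delta+\zeta)^{-1}\Pi'\big(2|w|^2w-4\|w^0\|^2v+i\epsilon\delta^{-1}v\big)&=0,\label{e:v}\\
(j_l+\lambda)A_l+2\Re\Big(e^{-i\theta_l}\,\widehat{|w|^2w}(l,j_l)\Big)&=0,\qquad l=1,2,4.\label{e:A}
\end{align}
The multipliers here are bounded uniformly in large $Q$, by the definition of $\cR$ and by Lemma \ref{L:res}.

First take $\eta=0$ and omit the term $2\delta|w|^2w$ from \eqref{e:z}. When $z=0$, Lemma \ref{L:res} shows that \eqref{e:A} reads $(j_l+\lambda+4\|w\|^2-2A_l^2)A_l=0$, and that the argument of $\Pi'$ in \eqref{e:v} contributes only quadratic and higher terms in $(A-A^0,v)$. Thus $(A,v,z)=(A^0,0,0)$ is a solution, and the linearization there is block triangular. Its diagonal blocks are the identity in $z$, the identity in $v$, and the invertible matrix $\big(A_l^0(16-4\delta_{ll'})A_{l'}^0\big)$ in $A$. The inverse of the linearization and the higher derivatives of the system are bounded uniformly in $Q$. The omitted term and its derivatives are of size $\delta$. The contraction principle therefore gives a solution $W=w^0+\cO(\delta)$, the bounds on parameter derivatives following by differentiation of the system. For fixed $Q$, the implicit function theorem extends this solution to small $\eta$.

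It remains to show that $s_l=0$ when $\eta=0$. In this case \eqref{e:resid} reads
\[
\omega W_\tau=i\left(W_{xx}+\nu W+2\delta|W|^2W\right)+\sum_ls_le^{i\theta_l}e_l .
\]
Without the last sum, this equation conserves \cite{ZS}
\begin{gather*}
H_0=\int|W|^2,\qquad H_1=\int\left(|W_x|^2-\delta|W|^4\right),\\
H_2=\int\left(|W_{xx}|^2-6\delta|W|^2|W_x|^2-\delta\big((|W|^2)_x\big)^2+2\delta^2|W|^6\right).
\end{gather*}
The gradient of $H_n$ at $W$ is $2(-\partial_x^2)^nW$, up to an error of size $\delta$ in $L^\infty$. Since $H_n(W)$ is periodic in $\tau$, integrating its derivative over a period gives
\[
\sum_l\left(l^{2n}A_l^0+\cO(\delta)\right)s_l=0,\qquad n=0,1,2 .
\]
The Vandermonde matrix $(l^{2n})$ is invertible, so $s=0$ for large $Q$.
\end{proof}

\subsection{The Bifurcation Equations}

The effect of the pump on the torus $W$ is governed by its mean, which is computed in the Appendix.

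\begin{lemma}\label{L:mean}
With $a_l=A_l^0e^{i\theta_l}$, we have
\[
[W]=-\tfrac59\,\delta^2\left(2\,\bar a_1^2a_2^3+a_1^2\bar a_2^2a_4\right)+\cO(\delta^3).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T:comb}]
We must solve $s_1=s_2=s_4=0$. Pairing \eqref{e:resid} with $\partial_{\theta_l}w$ gives $2A_ls_l=\langle\cE(w),\partial_{\theta_l}w\rangle$. Since $s_l=0$ at $\eta=0$, the functions $B_l=2A_ls_l/\eta$ extend smoothly to $\eta=0$. The linearization $\cE_0'(W)$ is symmetric with respect to $\langle\cdot,\cdot\rangle$, and it annihilates $\partial_{\theta_l}W$ because $\cE_0(W)\equiv0$. Differentiating in $\eta$, we therefore find
\[
B_l\big|_{\eta=\sigma=0}=\big\langle\cE_0'(W)\partial_\eta w-i\gamma,\ \partial_{\theta_l}W\big\rangle=-\gamma\,\partial_{\theta_l}\Im[W].
\]
Next, pair \eqref{e:resid} with $w_\tau$. As $\langle\cE_0(w),w_\tau\rangle=0$ and $[w_\tau]=0$, this yields
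\begin{equation}\label{e:action}
2\sum_lj_lA_ls_l=\nu\eta\sigma\,\mathcal I,\qquad\mathcal I:=\sum_{k,j}j\,|\hat w(k,j)|^2 .
\end{equation}
Since $j_1\ne0$, it suffices to solve $B_2=B_4=\mathcal I=0$. We set $\theta_1=0$ and regard $(\theta_2,\theta_4,\zeta)$ as the unknowns.

At $\eta=\sigma=0$ we have $\mathcal I=\sum_lj_l(\zeta+j_l)+\cO(\delta)=153-9\zeta+\cO(\delta)$. By Lemma \ref{L:mean}, after dividing $B_2$ and $B_4$ by $\frac59\gamma\delta^2$, the system becomes
\[
\big(\partial_{\theta_2}\Phi,\ \partial_{\theta_4}\Phi,\ 153-9\zeta\big)+\cO(\delta)=0,
\]
where the error is small in $C^1$ and
\[
\Phi=(A_1^0A_2^0)^2\big(2A_2^0\sin3\theta_2+A_4^0\sin(\theta_4-2\theta_2)\big).
\]
For each $\zeta$, the function $\Phi$ has a nondegenerate maximum at $(\theta_2,\theta_4)=(\pi/6,5\pi/6)$. The leading-order system thus has a nondegenerate zero at $(\pi/6,5\pi/6,17)$, which persists for large $Q$.

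Fix such a $Q$ once and for all. The implicit function theorem now provides a solution of \eqref{e:E} for all $|\eta|,|\sigma|\le c_0$, for some $c_0>0$. By taking $Q$ large and then $c_0$ small, we also ensure that $\nu\in[9,11]$ and that $\|w-w^0\|_{L^\infty}$ is small. Undoing the scaling gives a time-periodic solution of \eqref{e:LLE} with spatial period $T=2\pi/k_*$. It is nonstationary because $\hat w(1,-9)\ne0$. Its first spatial Fourier coefficient has modulus at least $\sqrt{2\delta}\,k_*$ at all times, since $A_1^0$ is close to $2$. This gives the stated lower bound.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:threshold}]
The first assertion follows from Theorem \ref{T:main} and Lemma \ref{L:energy}. For the second, suppose first that
\begin{equation}\label{e:lin}
F^2>\begin{cases}\alpha,&\alpha\ge1,\\1+(1-\alpha)^2,&\alpha\le1.\end{cases}
\end{equation}
Then \eqref{e:const} has a root $\rho>\max\{1,\alpha\}$. At wave number $k$, the linearization about the corresponding constant state has eigenvalues $-1\pm\sqrt{\rho^2-(k^2+\alpha-2\rho)^2}$. For $k^2=2\rho-\alpha$, one of them equals $\rho-1>0$. By the principle of linearized instability for the smooth time-one map \cite[Theorem 5.1.5]{He}, this state is unstable in $H^1(\R/L\Z)$ with $L=2\pi/k$. Being stationary, it is not attracted to any other state, so global stability fails.

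Now choose $\Lambda\geq1$ so that $c_0^2|\alpha|^3>1+(1-\alpha)^2$ for $\alpha\le-\Lambda$. Then choose $C_*\ge c_0^{-2}$ so that $F^2\ge C_*\ja$ implies \eqref{e:lin} for $\alpha\ge-\Lambda$. If $\alpha<-\Lambda$ and $F^2\ge C_*\ja$, then either \eqref{e:lin} holds or Theorem \ref{T:comb} applies. In both cases global stability fails.
\end{proof}

\section{Towards the Exact Threshold}\label{S:open}

Corollary \ref{C:threshold} identifies the order of the threshold but not its value, and the constant $1/7$ has not been optimized. As $\alpha\to+\infty$, Theorem \ref{T:main} and the periodic waves of \cite{BdR} place the critical value of $f$ between $1/2$ and $2\sqrt2/\pi\approx0.90$. It is natural to conjecture that the soliton limit $2\sqrt2/\pi$ is exact. Our argument does not reach it, since the bound $|b|\le1$ discards all information about the phase of $b$. It is also open whether \eqref{e:LLE} is globally stable for all $F\le1$ and all $\alpha$.

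We make no claim about the stability of the combs in Theorem \ref{T:comb}. They show that the global attractor is nontrivial far below the onset of modulational instability, but whether it contains a second stable state in that range remains to be seen. Finally, we have treated anomalous dispersion only. For normal dispersion the transfer matrix lies in $SU(1,1)$ and is no longer bounded.

\appendix
\section{Proof of Lemma \ref{L:mean}}

We expand $W$ in $\delta$ and list the interactions that reach the mode $(0,0)$. The monomials that arise are those of the classical perturbation series for the cubic Schr\"odinger equation \cite{Ro}, but the computation below is self-contained.

\begin{proof}[Proof of Lemma \ref{L:mean}]
Let $\mathcal M=\{\pm1,\pm2,\pm4\}$. Write $W=w_0+v+z$ as in Lemma \ref{L:LS}, with $v,z=\cO(\delta)$ and
\[
w_0=\sum_{k\in\mathcal M}\varphi_k,\qquad\varphi_k=A_{|k|}e^{i\theta_{|k|}}e^{i(kx-(k^2-10)\tau)} .
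\]
Set $d_0(k,j)=j-k^2+10$. On any fixed finite set of modes, $d=d_0+\cO(\delta)$, and $\cR$ coincides with $\{d_0=0\}$ once $Q$ is large. The mode of $\varphi_{k_1}\bar\varphi_{k_2}\varphi_{k_3}$ has
\begin{equation}\label{e:d0}
d_0=-2(k_1-k_2)(k_3-k_2).
\end{equation}
Hence \eqref{e:z} gives $z=\delta z_1+\cO(\delta^2)$, where
\[
z_1=\sum_{\substack{k_1,k_2,k_3\in\mathcal M\\k_1,k_3\ne k_2}}\frac{\varphi_{k_1}\bar\varphi_{k_2}\varphi_{k_3}}{(k_1-k_2)(k_3-k_2)} .
\]
With $h=2|w_0|^2z_1+w_0^2\bar z_1$, we then have
\begin{equation}\label{e:expand}
|W|^2W=|w_0|^2w_0+\left(2|w_0|^2v+w_0^2\bar v\right)+\delta h+\cO(\delta^2).
\end{equation}
By Lemma \ref{L:res}, the projection $\Pi'$ annihilates the first term on the right and maps the second to $2\|w_0\|^2v$. So \eqref{e:v} gives
\begin{equation}\label{e:v1}
v=-2\delta\,(d/\delta+\zeta)^{-1}\Pi'h+\cO(\delta^2).
\end{equation}

We next compute the relevant coefficients of $h$. It is a combination of monomials $\varphi_{k_1}\varphi_{k_2}\varphi_{k_3}\bar\varphi_{l_1}\bar\varphi_{l_2}$ with indices in $\mathcal M$, which we denote by $(k_1,k_2,k_3;l_1,l_2)$. Such a monomial lies at the mode
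\[
\Big(\sum k_i-\sum l_i,\ \ \sum k_i^2-\sum l_i^2-10\Big).
\]
Suppose $l_1=l_2=l$ and that all $x_i=k_i-l$ are nonzero. Each ordering of $(k_1,k_2,k_3)$ contributes $2/(x_2x_3)$ from $2|w_0|^2z_1$ and $1/x_3^2$ from $w_0^2\bar z_1$. Summing over the $n$ distinct orderings, the coefficient of the monomial is
\begin{equation}\label{e:coef}
\frac n3\Big(\frac1{x_1}+\frac1{x_2}+\frac1{x_3}\Big)^2 .
\end{equation}
Note also that
\[
\sum k_i^2\in\{3,6,9,12,18,21,24,33,36,48\},\qquad\sum l_i^2\in\{2,5,8,17,20,32\}.
\]

At the mode $(5,15)$, these two sums differ by $25$, so they equal $33$ and $8$. The only monomials are $(4,4,1;2,2)$ and $(4,-4,1;-2,-2)$. For these, $x=(2,2,-1)$ and $x=(6,-2,3)$, and \eqref{e:coef} vanishes in both cases. By evenness, $\hat h(\pm5,15)=0$.

At the mode $(0,0)$, the sums differ by $10$, so they equal $12$ and $2$, or $18$ and $8$. The only monomials are $(2,2,-2;1,1)$, $(4,1,-1;2,2)$ and their mirror images. For these, $x=(1,1,-3)$ with $n=3$, and $x=(2,-1,-3)$ with $n=6$. The coefficients \eqref{e:coef} are $25/9$ and $25/18$, respectively. Since $A_l=A_l^0+\cO(\delta)$, it follows that
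\[
[h]=\tfrac{25}9\left(2\,\bar a_1^2a_2^3+a_1^2\bar a_2^2a_4\right)+\cO(\delta).
\]

Finally, we take the mean of \eqref{e:expand}. By \eqref{e:d0}, three modes on the parabola $d_0=0$ combine to give $(0,0)$ only if $k_2=k_1+k_3$ and $k_1k_3=-5$. One of them must then be $(\pm5,15)$. Hence the first term in \eqref{e:expand} has mean zero. By \eqref{e:v1} and $\hat h(\pm5,15)=0$, the second has mean $\cO(\delta^2)$. Averaging $\cE_0(W)=0$ now gives
\[
\nu[W]=-2\delta\,[|W|^2W]=-2\delta^2[h]+\cO(\delta^3),
\]
and the lemma follows because $\nu=10+\cO(\delta)$.
\end{proof}

\end{document}
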